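\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[A short proof for the 3D MHD system on periodic boxes]
{A Short Proof of Global Existence for the 3D Viscous Non-resistive MHD System on Periodic Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Pan, Zhou and Zhu on
global classical solutions of the three dimensional viscous, non-resistive,
incompressible MHD system on a periodic box, for symmetric data near a constant
magnetic field. The proof needs neither time weights nor decay rates. It rests
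on the monotonicity of a weighted geometric mean of two elementary energies.
Smallness is required only in $H^m$ for some $m>5/2$.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that conducts electricity perfectly is described
by the magnetohydrodynamic (MHD) system without magnetic diffusion,
\begin{equation}\label{mhd}
\begin{cases}
B_t+u\cdot\nabla B=B\cdot\nabla u,\\
u_t+u\cdot\nabla u-\Delta u+\nabla p=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B=0,\\
(u,B)|_{t=0}=(u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure
$p$. We work on the periodic box $\T^3=[-\pi,\pi]^3$.

What is known for small data depends on the dissipation available. The case with
both viscosity and resistivity is classical \cite{DL,ST}. With neither, Bardos,
Sulem and Sulem \cite{BSS} found global solutions in the whole space near a
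nonzero constant field. For \eqref{mhd}, which has viscosity only, global
solutions near such a field were constructed in $\mathbb{R}^2$ in
\cite{LXZ,RWXZ} and in $\mathbb{R}^3$ in \cite{XZ,AZ}.

On $\T^3$, Pan, Zhou and Zhu \cite{PZZ} proved global existence near a vertical
field, for data that have a reflection symmetry and are small in $H^{2s+1}$,
$s\ge5$. Their proof couples five energies, four of them weighted in time. Jiu,
Xie and Yan \cite{JXY} recently lowered the regularity to $H^m$ with $m>9/2$,
and also treated other dimensions. A compressible analogue was obtained by Li,
Li, Wu and Xu \cite{LLWX}, again through a hierarchy of time-weighted energies.
If the background field is Diophantine, no symmetry is needed \cite{CZZ}.

The purpose of this paper is to derive the theorem of \cite{PZZ} from two
unweighted energy inequalities and interpolation. Write $x_h=(x_1,x_2)$,
$B_h=(B_1,B_2)$, and so on. The hypotheses of \cite{PZZ} are
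\begin{equation}\label{sym}
u_{0,h},\ B_{0,3}\ \text{ are even in }x_3,\qquad
u_{0,3},\ B_{0,h}\ \text{ are odd in }x_3,
\end{equation}
and
\begin{equation}\label{mean}
\int_{\T^3}u_0\,dx=0,\qquad \int_{\T^3}B_{0,3}\,dx=\alpha\neq0.
\end{equation}
Put $a=\alpha/(2\pi)^3$ and $e_3=(0,0,1)$. We prove the following.

\begin{theorem}\label{thm}
Let $m>r>5/2$ and $\alpha\ne0$. There are $\varepsilon,C>0$, depending only on
$\alpha,m,r$, with the following property. If $u_0,B_0$ are divergence free,
satisfy \eqref{sym}--\eqref{mean}, and
\[
\|u_0\|_{H^m}+\|\nabla B_0\|_{H^{m-1}}\le\varepsilon,
\]
then \eqref{mhd} has a unique global solution $(u,B)\in C([0,\infty);H^m)$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|(u,B-ae_3)(t)\|_{H^r}+\int_0^\infty\|u(t)\|_{H^r}\,dt
\le C\|(u_0,B_0-ae_3)\|_{H^m}.
\end{equation}
If the data also lie in $H^k$ for some $k\ge m$, with any norm, then
$(u,B)\in C([0,\infty);H^k)$. In particular, the solution is classical when
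$k>7/2$, and it is $C^\infty$ when the data are.
\end{theorem}

\begin{remark}
The choice $r=3$, $m=4$, $k=2s+1$ gives \cite[Theorem 1.1]{PZZ} for every
integer $s\ge5$, with $\varepsilon$ depending on $\alpha$ alone. The reader may
keep these values throughout. General exponents cost nothing, and they save two
derivatives over the three dimensional non-resistive result of \cite{JXY}.
(This compares statements only; we have not examined the proof in \cite{JXY}.)
\end{remark}

In terms of $b=B-ae_3$, the system reads
\begin{equation}\label{pert}
\begin{cases}
b_t=a\partial_3u+b\cdot\nabla u-u\cdot\nabla b,\\
u_t+\nabla p=\Delta u+a\partial_3b+b\cdot\nabla b-u\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0.
\end{cases}
\end{equation}
We write $U=(u,b)$. The initial value $U_0$ has mean zero, by
\eqref{sym}--\eqref{mean}.

The difficulty is that the $x_3$-average of $b$ is not damped at all, while the
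damping of the rest of $b$ degenerates at high frequencies. Thus an energy $L$
at the $L^2$ level, which omits the average, decreases, but the standard
estimate allows the $H^m$ energy $E$ to grow. We do not try to find the rate of
either process. Instead we compare the logarithmic derivatives of $L$ and $E$ at
each instant. Divide the dissipation of each energy by that energy, and let $R$
be the sum of the two quotients. Interpolation shows that all nonlinear terms in
$(\log E)'$ are bounded by a small multiple of $R$. Hence a weighted geometric
mean of $L$ and $E$ decreases, and its dissipation controls $\|u\|_{H^r}$ to the
\emph{first} power. This gives the integrability in time that the transport of
$b$ requires.

Several ingredients are borrowed. From \cite{PZZ} we take the use of
\eqref{sym} to remove the $x_3$-average of $b_h$, and the recovery of magnetic
damping from a cross term, a device in the tradition of Shizuta and Kawashima
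\cite{SK}. The splitting into average and oscillation is standard; see for
instance \cite{LLWX}. Playing a decaying low norm against a high norm by
interpolation is the idea of the two-tier method of Guo and Tice \cite{GT}. A
related strategy gives low regularity stability for the porous media equation
\cite{Park,BJPW}. Our contribution is to close the estimates by a product of
energies (Lemmas \ref{lem:int} and \ref{lem:lyap}), a step we have not seen in
the literature on this problem.

\section{Energy estimates and proof of the main result}

\subsection{Preliminaries}

Let $\ip{\cdot}{\cdot}$ be the $L^2$ inner product and
$\Lambda=(-\Delta)^{1/2}$. For $f$ of mean zero and $k\in\mathbb{R}$, set
$\|f\|_k=\|\Lambda^kf\|_{L^2}$. This norm is equivalent to the $H^k$ norm and is
nondecreasing in $k$. H\"older's inequality for Fourier series gives
\begin{equation}\label{interp}
\|f\|_{(1-\tau)j+\tau k}\le\|f\|_j^{1-\tau}\|f\|_k^{\tau},\qquad 0\le\tau\le1.
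\end{equation}
Constants, including those implied by $\lesssim$, depend only on $\alpha,m,r$,
except that $C_k$ may also depend on $k$. Since $r>5/2$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{sob}
\|f\|_{W^{1,\infty}}\lesssim\sum_{\xi\in\mathbb{Z}^3}|\xi||\hat f(\xi)|
\lesssim\|f\|_r .
\end{equation}
We need two standard inequalities. The second is an elementary form of the
Kato--Ponce estimate \cite{KP}.

\begin{proposition}\label{prop}
Let the functions $f,g,h$ and the vector field $v$ be smooth with mean zero.
For $k\ge1$ put $K(v,g)=\Lambda^k(v\cdot\nabla g)-v\cdot\nabla\Lambda^kg$. Then
\begin{align}
|\ip{fg}{h}|&\lesssim\|f\|_{r-1}\|g\|_1\|h\|_{-1},\label{tri}\\
\|K(v,g)\|_{L^2}&\le C_k\big(\|v\|_r\|g\|_k+\|v\|_k\|g\|_r\big).\label{comm}
\end{align}
\end{proposition}

\begin{proof}
We have $|\ip{fg}{h}|\le\|\nabla(fg)\|_{L^2}\|h\|_{-1}$, and by Sobolev
embedding
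\[
\|\nabla(fg)\|_{L^2}\le\|f\|_{L^\infty}\|\nabla g\|_{L^2}
+\|\nabla f\|_{L^3}\|g\|_{L^6}\lesssim\|f\|_{r-1}\|g\|_1 .
\]
This is \eqref{tri}. The Fourier coefficient of $K(v,g)$ at $\xi$ is
$\sum_\eta(|\xi|^k-|\eta|^k)\,\hat v(\xi-\eta)\cdot i\eta\,\hat g(\eta)$, and by
the mean value theorem
\[
\big||\xi|^k-|\eta|^k\big|\,|\eta|
\le C_k\big(|\xi-\eta||\eta|^k+|\xi-\eta|^k|\eta|\big).
\]
Young's inequality $\ell^1*\ell^2\subset\ell^2$ and \eqref{sob} yield
\eqref{comm}.
\end{proof}

All estimates will be made on Galerkin approximations, so that no local theory
is needed. Let $V_n$ be the space of real divergence-free vector fields with
frequencies in $0<|\xi|\le n$, and let $P_n$ be the $L^2$-orthogonal projection
onto $V_n$. Until Section \ref{sec:proof}, $U=(u,b)\in V_n\times V_n$ denotes
the solution of the ordinary differential equation
\begin{equation}\label{gal}
\begin{cases}
b_t=P_n(a\partial_3u+b\cdot\nabla u-u\cdot\nabla b),\\
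u_t=P_n(\Delta u+a\partial_3b+b\cdot\nabla b-u\cdot\nabla u),
\end{cases}
\qquad U(0)=P_nU_0 .
\end{equation}
We only pair these equations with elements of $V_n$, and then $P_n$ drops out.
Pairing with $b$ and $u$ gives
\begin{equation}\label{basic}
\frac{d}{dt}\|U\|_0^2+2\|u\|_1^2=0,
\end{equation}
so $U$ exists for all $t\ge0$. Let $S=\operatorname{diag}(1,1,-1)$. The map
$(u,b)(x)\mapsto(Su(Sx),-Sb(Sx))$ preserves the equations \eqref{gal}, and it
fixes $U(0)$ by \eqref{sym}. By uniqueness it fixes $U(t)$, so $b_h$ stays odd
in $x_3$. Split
\[
b=\bar b+\tilde b,\qquad \bar b=\frac1{2\pi}\int_{-\pi}^{\pi}b\,dx_3 .
\]
Both parts lie in $V_n$, and they are orthogonal for every norm $\|\cdot\|_k$.
The only consequence of the symmetry that we use is
\begin{equation}\label{vertical}
\bar b_h=0,\qquad\text{so that}\qquad \bar b\cdot\nabla=\bar b_3\,\partial_3 .
\end{equation}

Let $T$ be the Fourier multiplier with symbol $(ia\xi_3|\xi|^2)^{-1}$ for
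$\xi_3\ne0$, and $0$ for $\xi_3=0$. It maps $V_n$ to itself. As $|\xi_3|\ge1$
whenever $\xi_3\ne0$, its norm on $L^2$ is at most $|a|^{-1}$, and
\begin{equation}\label{T}
\ip{a\partial_3b}{Tb}=-\|\tilde b\|_{-1}^2,\qquad
\|Tb\|_1\le\|\partial_3Tb\|_1=|a|^{-1}\|\tilde b\|_{-1}.
\end{equation}
The two energies, and the dissipation of the lower one, are
\[
E=\|U\|_m^2,\qquad
L=\|(u,\tilde b)\|_0^2+\kappa\ip{u}{Tb},\qquad
D=\|u\|_1^2+\|\tilde b\|_{-1}^2 .
\]
The constant $\kappa\in(0,|a|]$ is fixed in Lemma \ref{lem:low}. Since
$Tb=T\tilde b$,
\begin{equation}\label{equiv}
\tfrac12\|(u,\tilde b)\|_0^2\le L\le\tfrac32\|(u,\tilde b)\|_0^2\le\tfrac32E .
\end{equation}

\subsection{\textit{A priori} estimates}

We begin with the usual high order energy inequality.

\begin{lemma}\label{lem:high}
For every $k\ge r$,
\[
\frac{d}{dt}\|U\|_k^2+2\|u\|_{k+1}^2
\le C_k\big(\|u\|_r\|U\|_k+\|U\|_r\|u\|_k\big)\|U\|_k .
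\]
\end{lemma}

\begin{proof}
Pair \eqref{gal} with $\Lambda^{2k}b$ and $\Lambda^{2k}u$, and add. The
operators $u\cdot\nabla$ and $a\partial_3+b\cdot\nabla$ are skew-symmetric, so
only commutators remain:
\[
\frac12\frac{d}{dt}\|U\|_k^2+\|u\|_{k+1}^2
=\ip{K(b,b)-K(u,u)}{\Lambda^ku}+\ip{K(b,u)-K(u,b)}{\Lambda^kb}.
\]
Now apply \eqref{comm} to each of them.
\end{proof}

Next we show that the low order energy decreases.

\begin{lemma}\label{lem:low}
There are constants $\kappa\in(0,|a|]$ and $\delta_0\in(0,1]$ such that
$L'\le-\frac{\kappa}{4}D$ at every time at which $\|U\|_r\le\delta_0$.
\end{lemma}

\begin{proof}
Assume $\|U\|_r\le1$. Pair the equation for $b$ with $\bar b$ and integrate by
parts. We have $\partial_3\bar b=0$ and $\ip{u\cdot\nabla\bar b}{\bar b}=0$, and
$\bar b\cdot\nabla\bar b=0$ by \eqref{vertical}. Therefore
\[
\frac12\frac{d}{dt}\|\bar b\|_0^2
=\ip{u\cdot\nabla\bar b}{\tilde b}-\ip{\tilde b\cdot\nabla\bar b}{u}.
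\]
By \eqref{tri}, the right side is at most $C\|b\|_r\|u\|_1\|\tilde b\|_{-1}$ in
absolute value. Subtracting from \eqref{basic}, we get
\begin{equation}\label{low1}
\frac{d}{dt}\|(u,\tilde b)\|_0^2+2\|u\|_1^2\le C\|U\|_rD .
\end{equation}

Now pair the equation for $u$ with $Tb$. By \eqref{vertical},
$b\cdot\nabla b=\tilde b\cdot\nabla b+\partial_3(\bar b_3\tilde b)$. Hence, by
\eqref{T},
\begin{align*}
\frac{d}{dt}\ip{u}{Tb}+\|\tilde b\|_{-1}^2
={}&\ip{u}{Tb_t}-\ip{\nabla u}{\nabla Tb}-\ip{u\cdot\nabla u}{Tb}\\
&+\ip{\tilde b\cdot\nabla b}{Tb}-\ip{\bar b_3\tilde b}{\partial_3Tb}.
\end{align*}
From \eqref{gal} and \eqref{sob} we have
$\|b_t\|_0+\|u\cdot\nabla u\|_0\lesssim\|u\|_1$. So, by \eqref{T}, the first
line on the right is at most $C\|u\|_1(\|u\|_1+\|\tilde b\|_{-1})$. The second
line is at most $C\|b\|_r\|\tilde b\|_{-1}^2$, by \eqref{T} and \eqref{tri} with
$h$ a component of $\tilde b$. Young's inequality gives
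\begin{equation}\label{low2}
\frac{d}{dt}\ip{u}{Tb}+\frac12\|\tilde b\|_{-1}^2
\le C_*\|u\|_1^2+C\|U\|_rD .
\end{equation}
Take $\kappa=\min\{1,|a|,1/C_*\}$ and add $\kappa$ times \eqref{low2} to
\eqref{low1}. The result is $L'+\frac\kappa2D\le C\|U\|_rD$, which proves the
lemma for small $\delta_0$.
\end{proof}

To combine the two inequalities, put $\theta=r/m\in(0,1)$ and define
\[
\Phi=L^{\frac{1-\theta}{2}}E^{\frac\theta2},\qquad\text{and, when }L>0,\qquad
R=\frac DL+\frac{\|u\|_{m+1}^2}{E}.
\]
The next lemma is the key observation. It does not use the equations.

\begin{lemma}\label{lem:int}
If $L>0$, then $\|u\|_r\lesssim R\,\Phi$ and $\|u\|_m\lesssim R\sqrt E$.
\end{lemma}

\begin{proof}
Define $\lambda>0$ by $\sqrt E=\lambda^m\sqrt L$, so that
$\Phi=\lambda^r\sqrt L$. Since $\|(u,\tilde b)\|_{-1}^2\le D\le RL$, it follows
from \eqref{equiv} and \eqref{interp} that
\[
\sqrt L\lesssim\|(u,\tilde b)\|_{-1}^{\frac m{m+1}}\,
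\|(u,\tilde b)\|_m^{\frac1{m+1}}
\le\big(\lambda\sqrt R\big)^{\frac m{m+1}}\sqrt L .
\]
Thus $1\lesssim\lambda\sqrt R$. The definition of $R$ also gives
$\|u\|_1\le\sqrt{RL}$ and $\|u\|_{m+1}\le\lambda^m\sqrt{RL}$. By \eqref{interp}
again,
\[
\|u\|_j\le\lambda^{j-1}\sqrt{RL}\lesssim R\,\lambda^j\sqrt L,
\qquad 1\le j\le m+1 .
\]
Take $j=r$ and $j=m$.
\end{proof}

We can now exhibit a Lyapunov function.

\begin{lemma}\label{lem:lyap}
Let $F=\Phi+\|U\|_r$. There are constants $\delta\in(0,\delta_0]$ and $c>0$ such
that, if $F(0)<\delta$, then
\[
F(t)+c\int_0^t\|u\|_r\,d\tau\le F(0)\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
If $L$ vanishes at some time, then $U=(0,\bar b_3(x_h)e_3)$ at that time. This
is a rest point of \eqref{gal}, so $U$ is constant and the claim holds. We may
therefore assume that $L>0$ for all $t$. Then $U\neq0$ and $F$ is
differentiable.

Insert Lemma \ref{lem:int} into Lemma \ref{lem:high}, with $k=m$ and with $k=r$:
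\[
\frac{E'}{E}+2\frac{\|u\|_{m+1}^2}{E}\le CFR,\qquad\quad
\frac{d}{dt}\|U\|_r\le CFR\,\Phi .
\]
At any time at which $F\le\delta_0$, Lemma \ref{lem:low} then gives
\[
\frac{\Phi'}{\Phi}=\frac{1-\theta}{2}\,\frac{L'}{L}+\frac\theta2\,\frac{E'}{E}
\le-c_0R+CFR,\qquad c_0=\min\Big\{\frac{(1-\theta)\kappa}{8},\,\theta\Big\}.
\]
Hence $F'\le-(c_0-C'F)R\,\Phi$ for some constant $C'$. Let
$\delta=\min\{\delta_0,c_0/(2C')\}$. Using Lemma \ref{lem:int} once more,
\[
F'\le-\frac{c_0}{2}R\,\Phi\le-c\|u\|_r\qquad\text{whenever }F\le\delta .
\]
In particular $F$ cannot reach $\delta$ from below. So this inequality holds for
all $t\ge0$, and we integrate it.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

Only a routine passage to the limit remains. Write $U^n=(u^n,b^n)$ for the
solution of \eqref{gal}. By \eqref{equiv},
$F(0)\lesssim\|U_0\|_m\lesssim\varepsilon$. We can therefore choose
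$\varepsilon=\varepsilon(\alpha,m,r)$ so that $F(0)<\delta$ for all $n$. Lemma
\ref{lem:lyap} gives $\|U^n(t)\|_r\le1$ and
\begin{equation}\label{unif}
\sup_{t\ge0}\|U^n(t)\|_r+\int_0^\infty\|u^n\|_r\,dt\lesssim\|U_0\|_m .
\end{equation}
Let $k\ge m$ and $U_0\in H^k$. Lemma \ref{lem:high} and Gronwall's inequality
now yield
\begin{equation}\label{Hk}
\|U^n(t)\|_k^2+2\int_0^t\|u^n\|_{k+1}^2\,d\tau\le e^{2C_kt}\|U_0\|_k^2 .
\end{equation}
By \eqref{gal} and \eqref{unif}, $\partial_tU^n$ is bounded in $L^2$. The
Arzel\`a--Ascoli theorem and \eqref{interp} provide a subsequence that converges
in $C([0,t_0];H^r)$ for every $t_0$. This is enough to pass to the limit in
every term. The limit $U=(u,b)$ solves \eqref{pert}; no gradient appears in the
equation for $b$, because its right side is divergence free. The bounds
\eqref{unif} and \eqref{Hk} pass to $U$, which proves \eqref{bound}.

For continuity in time, note that $u\in L^2_{\rm loc}H^{k+1}$ and
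$u_t\in L^2_{\rm loc}H^{k-1}$, so $u\in C([0,\infty);H^k)$. By \eqref{comm} and
the algebra property of $H^k$,
\[
(\partial_t+u\cdot\nabla)\Lambda^kb
=\Lambda^k(a\partial_3u+b\cdot\nabla u)-K(u,b)\in L^2_{\rm loc}L^2 .
\]
Integrating along the measure-preserving flow of the Lipschitz field $u$ shows
that $\Lambda^kb\in C([0,\infty);L^2)$. Regularity of $p$ and of the time
derivatives is read off from the equations, so the solution is classical for
$k>7/2$ and smooth for smooth data.

Finally, let $W$ be the difference between $U$ and another solution in
$C([0,\infty);H^m)$ with the same data. The cancellations behind \eqref{basic}
give $\frac{d}{dt}\|W\|_{L^2}^2\le C\|\nabla U\|_{L^\infty}\|W\|_{L^2}^2$, so
$W=0$. \qed

\begin{remark}
No decay rate was used, but one follows at once. Interpolating between $H^{-1}$
and $H^r$ and using \eqref{unif}, we get $L^{r+1}\lesssim\varepsilon^2D^r$.
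Lemma \ref{lem:low} becomes $L'\le-c\,\varepsilon^{-2/r}L^{1+1/r}$. Integrating
and letting $n\to\infty$ gives
$\|(u,\tilde b)(t)\|_{L^2}\lesssim\varepsilon(1+t)^{-r/2}$.
\end{remark}

\end{document}
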